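\documentclass[a4paper,12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[T1]{fontenc}

\title[Epimorphisms form a bqo]{A direct proof that countable linear orders
are bqo under epimorphisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{facts}[theorem]{Facts}
\newtheorem{prop}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{definitions}[theorem]{Definitions}

\newcommand{\dom}{\operatorname{dom}}
\newcommand{\lin}{\mathit{Lin}}
\newcommand{\scat}{\mathit{Scat}}
\newcommand{\strong}{\leq_{s}}
\newcommand{\nstrong}{\nleq_{s}}
\newcommand{\above}[1]{\left[#1,{\rightarrow}\right[}
\newcommand{\below}[1]{\left]{\leftarrow},#1\right]}
\newcommand{\open}[2]{\left]#1,#2\right[}
\newcommand{\down}{{\downarrow}}

\begin{document}
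\pagestyle{plain}

\begin{abstract}
We give a short proof that countable linear orders form a bqo under order
preserving surjections, quoting from Ramsey and bqo theory only the
Galvin--Prikry theorem. The argument extends to labelled orders, which answers
a question of Camerlo, Carroy and Marcone.
\end{abstract}
\maketitle

\tableofcontents

\section{Some history and the question}

Laver's solution (\cite{Lav71}) to a conjecture of Fra\"iss\'e (\cite{Fra48})
shows that embeddability is a better-quasi-order (bqo) on countable linear
orders. The same is true of the finer relation that puts $K$ below $L$ when $L$
admits an order preserving surjection, or \emph{epimorphism}, onto $K$. This
was proved by Landraitis (\cite{Lan79}), and again by Camerlo, Carroy and
Marcone (\cite{CCM15}).

The proof in \cite{CCM15} passes to coloured Dedekind completions, reverses
continuous embeddings between them, and handles non-scattered orders in four
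further cases. Its combinatorial content is supplied by a theorem of van
Engelen, Miller and Steel (\cite{vEMS87}), which strengthens Laver's theorem to
continuous embeddings of labelled orders. Results of that kind are usually
derived from Nash-Williams's theorem on infinite sequences (\cite{NW68}; see
for instance \cite{Sim85,BGP08}). Can one dispense with all these theorems and
argue on epimorphisms directly?

We show that one can. The key observation, Proposition \ref{localization}, is
that a bad array of countable linear orders always yields a bad array of closed
intervals of those orders. It follows from a single recursion on the least
element of an infinite set, with no case distinction on end-points. The theorem
is then obtained by cutting each value of a minimal bad array in two. The
overall plan, a Hausdorff-style rank combined with a minimal bad array, is
that of Simpson's proof of Laver's theorem (\cite{Sim85}).

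Section \ref{background} collects the definitions and two classical lemmas on
arrays, with proofs. Section \ref{structure} contains the proof of the main
result, Theorem \ref{main}. Its last subsection, which the main result does not
need, adds labels and settles a question left open in \cite{CCM15}.

\section{Background}\label{background}

\subsection{On linear orders and their segments}

All linear orders are non-empty, and subsets carry the induced order.

\begin{definitions}~
\begin{itemize}
\item $\lin$ is the set of countable linear orders (with domain included in
    $\omega$, say). $\scat$ consists of those that contain no copy of the order
    $\eta$ of the rationals.
\item An order with a least and a greatest element is \emph{bounded}.
\item A \emph{segment} of $L$ is a closed interval $[x,y]$ with $x\leq y$ in
    $L$. Open intervals and rays are written $\open{x}{y}$,
    $\left[x,{\rightarrow}\right[$ and $\left]{\leftarrow},x\right]$.
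\item An order is \emph{dense} if no two of its elements are consecutive.
\end{itemize}
\end{definitions}

By Cantor's theorem, every countable dense order without end-points is
isomorphic to $\eta$. In particular $\eta\cong\sum_{x\in K}\eta$ for every
$K\in\lin$.

\subsection{On bad arrays}

For infinite $A\subseteq\omega$, the set $[A]^\omega$ of its infinite subsets
is a subspace of $2^\omega$. We put $X^+=X\setminus\{\min X\}$, and write
$s\sqsubset X$ when $s$ is a finite initial part of $X$.

\begin{definitions}
Let $(Q,\leq_Q)$ be a quasi-order.
\begin{itemize}
\item A \emph{$Q$-array} with \emph{base} $A$ is a map $f:[A]^\omega\to Q$ with
    countable range and Borel fibres.
\item It is \emph{bad} if $f(X)\nleq_Q f(X^+)$ for every $X\in[A]^\omega$.
\item $Q$ is a \emph{bqo} if no $Q$-array is bad.
\end{itemize}
\end{definitions}

In \cite{CCM15} arrays are required to be locally constant. Such maps are arrays
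in our sense, and by Lemma \ref{constant} below the two definitions of bqo
agree. Note that $X\mapsto f(X^+)$ is an array whenever $f$ is, and that any
function of finitely many arrays with the same base is an array.

\begin{theorem}[Galvin--Prikry, \cite{GP73}]\label{GP}
If $[A]^\omega$ is partitioned into finitely many Borel sets, then one of them
includes $[B]^\omega$ for some $B\in[A]^\omega$.
\end{theorem}

The next two lemmas are standard (see \cite{Sim85}). We prove them so that
Theorem \ref{GP} remains the only result on arrays taken for granted.

\begin{lemma}\label{constant}
Every array $f$ with base $A$ is locally constant on $[B]^\omega$ for some
$B\in[A]^\omega$.
\end{lemma}

\begin{proof}
List the values of $f$ as $q_0,q_1,\ldots$ Choose infinite sets $A\supseteq
B_0\supseteq B_1\supseteq\cdots$ with strictly increasing minima $b_k$, such
that for each $s\subseteq\{b_i\mid i<k\}$ the truth of $f(s\cup Y)=q_k$ does
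not depend on $Y\in[B_k]^\omega$. This takes $2^k$ applications of Theorem
\ref{GP} at stage $k$. Let $B=\{b_k\mid k\in\omega\}$. For $X\in[B]^\omega$,
whether $f(X)=q_k$ depends only on $X\cap\{b_i\mid i<k\}$.
\end{proof}

The second is the minimal bad array lemma of Nash-Williams (\cite{NW65}), in
Simpson's formulation. The array $h$ in the proof is the usual splicing of two
bad arrays; see \cite{FPS23} for other versions of the lemma.

\begin{lemma}\label{minimal}
Let $\rho$ be an ordinal valued function on a quasi-order $Q$, and write
$p\prec q$ when $p\leq_Q q$ and $\rho(p)<\rho(q)$. If $Q$ is not a bqo, there is
a bad $Q$-array $f$ which is \emph{minimal}: no bad $Q$-array $g$ with $\dom
g\subseteq\dom f$ satisfies $g(X)\prec f(X)$ for all $X\in\dom g$.
\end{lemma}

\begin{proof}
Write $g\preceq f$ if $\dom g\subseteq\dom f$ and, for each $X\in\dom g$, either
$g(X)\prec f(X)$ or $g(X)=f(X)$. For a finite subset $s$ of the base of $g$ let
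\[
\rho_s(g)=\sup\{\rho(g(X))\mid s\sqsubset X\in\dom g\}.
\]
The relation $\preceq$ is transitive, and $g\preceq f$ implies
$\rho_s(g)\leq\rho_s(f)$.

Start with any bad $f_0$. Given $f_k$, let $F_k$ consist of the first $k$
elements of its base. Among the bad arrays $g\preceq f_k$ whose base includes
$F_k$, choose as $f_{k+1}$ one for which the finite tuple
$(\rho_s(g))_{s\subseteq F_k}$ is minimal in the coordinatewise order. Then
$F_k\subseteq F_{k+1}$, and the infinite set $A=\bigcup_kF_k$ is included in all
the bases. For $X\in[A]^\omega$ the value $f_k(X)$ changes only when its
$\rho$-value drops, so it is eventually equal to some $f(X)$. The limit $f$ is a
bad array, and $f\preceq f_k$ for all $k$.

Suppose that $g$, with base $B\subseteq A$, shows that $f$ is not minimal. By
Lemma \ref{constant} we may assume that $g$ is locally constant. So there is a
non-empty $s\sqsubset B$ such that $g(X)=g(B)$ whenever $s\sqsubset X\subseteq
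B$. Take $k$ with $\max F_k=\max s$, and define $h\preceq f$ with base $B\cup
F_k$ by
\[
h(X)=\begin{cases}
g(X)&\text{if }X\subseteq B,\\
f(X)&\text{otherwise.}
\end{cases}
\]
This array is bad: for $X\subseteq B$ use that $g$ is bad, and otherwise note
that $h(X)=f(X)\nleq_Qf(X^+)$ while $h(X^+)\leq_Qf(X^+)$. Every $X\in\dom h$
with $s\sqsubset X$ is a subset of $B$, whence
\[
\rho_s(h)=\rho(g(B))<\rho(f(B))\leq\rho_s(f_{k+1}).
\]
As $h\preceq f_{k+1}$, this contradicts the choice of $f_{k+1}$.
\end{proof}

\subsection{Epimorphisms: notation and elementary facts}

\begin{definition}
An \emph{epimorphism} from $L$ onto $K$ is a surjection $\pi:L\to K$ such that
$x\leq y$ implies $\pi(x)\leq\pi(y)$. When one exists we write $K\strong L$.
\end{definition}

\begin{facts}\label{basic}~
\begin{enumerate}
\item If $K^0\strong L^0$ and $K^1\strong L^1$, then $K^0+K^1\strong L^0+L^1$.
\item If $K$ is bounded and $K\strong C$ for a convex subset $C$ of $L$, then
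    $K\strong L$. In particular $S\strong L$ for every segment $S$ of $L$.
\item If $K$ is bounded and $K\strong L$, then $K\strong S$ for some segment $S$
    of $L$.
\end{enumerate}
\end{facts}

\begin{proof}
For (1) take the union of the two epimorphisms. For (2) send the points below
$C$ to $\min K$ and those above $C$ to $\max K$. For (3) restrict the
epimorphism to the segment between a preimage of $\min K$ and a preimage of
$\max K$.
\end{proof}

\section{The relation $\strong$ on countable orders}\label{structure}

\subsection{Two basic lemmas}

The first lemma says that a failure of $K\strong L$ is always witnessed by a
segment of $K$. Gluing epimorphisms along a $\mathbb Z$-indexed covering, as in
its proof, is the definition by pieces of \cite{CCM19}.

\begin{lemma}\label{witness}
Let $K,L\in\lin$ with $K\nstrong L$, and let $[p,q]$ be a segment of $K$. Then
there are a segment $I$ of $K$ and a point $y\in L$ satisfying one of the
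following:
\begin{enumerate}[\upshape(a)]
\item $I\nstrong L$;
\item $I\subseteq\left[q,{\rightarrow}\right[$ and
    $I\nstrong\left[y,{\rightarrow}\right[$;
\item $I\subseteq\left]{\leftarrow},p\right]$ and
    $I\nstrong\left]{\leftarrow},y\right]$.
\end{enumerate}
\end{lemma}

\begin{proof}
Suppose not. Take a non-decreasing sequence $(x_n)_{n\in\mathbb Z}$ in $K$ with
$x_0=p$, $x_1=q$ and $K=\bigcup_n[x_n,x_{n+1}]$, and list $L$ as
$\ell_1,\ell_2,\ldots$, allowing repetitions. We choose a non-decreasing
sequence $(z_n)_{n\in\mathbb Z}$ in $L$ with
\[
[x_n,x_{n+1}]\strong[z_n,z_{n+1}]\qquad\text{for all }n\in\mathbb Z.
\]
Since (a) never holds, Fact \ref{basic}.3 provides $z_0$ and $z_1$. Let $n\geq1$
and let $z_n$ be given. Since (b) never holds,
$[x_n,x_{n+1}]\strong\left[z_n,{\rightarrow}\right[$. By Facts \ref{basic}.3 and
\ref{basic}.2 any sufficiently large $z_{n+1}$ will do, and we take
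$z_{n+1}\geq\ell_n$. Symmetrically, since (c) never holds, we can choose
$z_{-1},z_{-2},\ldots$ with $z_{-n}\leq\ell_n$.

The segments $[z_n,z_{n+1}]$ cover $L$. An epimorphism from $[z_n,z_{n+1}]$ onto
$[x_n,x_{n+1}]$ sends $z_n$ to $x_n$ and $z_{n+1}$ to $x_{n+1}$. So if we fix
one for each $n$, these maps agree where their domains meet, and their union is
an epimorphism from $L$ onto $K$, a contradiction.
\end{proof}

The second lemma is a variant of Hausdorff's condensation argument (see
\cite[Chapters 4 and 5]{Ros82}), for a rank adapted to segments.

\begin{definition}\label{rank}
The \emph{rank} of a bounded $L\in\lin$ is defined by recursion.
\begin{itemize}
\item $L$ has rank $0$ if it is a singleton.
\item $L$ has rank $\alpha>0$ if it has no smaller rank and $L=L^0+L^1$, where
    every segment of $L^0$ and every segment of $L^1$ has rank less than
    $\alpha$.
\end{itemize}
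We say that $L$ is \emph{ranked} if it has a rank. For each $L$ of positive rank
we fix a decomposition $L=L^0+L^1$ as above.
\end{definition}

\begin{lemma}\label{unranked}
If $L\in\lin$ is bounded and not ranked, then $K\strong L$ for every bounded
$K\in\lin$.
\end{lemma}

\begin{proof}
Call a convex subset of $L$ \emph{tame} if all its segments are ranked. If $C$
and $C'$ are tame and $C\cup C'$ is convex, then $C\cup C'$ is tame. Indeed, a
segment of $C\cup C'$ included in neither set is the sum of a convex subset of
one and a convex subset of the other, so it is ranked.

Let $x\sim y$ mean that the segment with end-points $x$ and $y$ is tame. By the
previous paragraph $\sim$ is an equivalence relation, its classes are convex and
tame, and no two classes are consecutive. So the quotient order $D$ is dense. As
$L$ is not ranked, $D$ has two elements $a<b$.

Now $\open{a}{b}\cong\eta\cong\sum_{x\in K}\eta$ has an epimorphism onto $K$.
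Hence so does the union of the classes in $\open{a}{b}$, which is convex in $L$.
Apply Fact \ref{basic}.2.
\end{proof}

\subsection{The bqo theorem}

Given a bad array $f$, Lemma \ref{witness} yields a segment of $f(X)$ that is
not $\strong$-below a certain part of $f(X^+)$. We want the segment chosen for
$X^+$ to lie in that part. This can be arranged because each set is of the form
$X^+$ for only finitely many $X$, all with a smaller minimum.

\begin{prop}\label{localization}
For every bad $\lin$-array $f$ there is a bad $\lin$-array $g$ with $\dom
g\subseteq\dom f$ such that $g(X)$ is a segment of $f(X)$ for all $X\in\dom g$.
\end{prop}

\begin{proof}
Let $A$ be the base of $f$. For $X\in[A]^\omega$ we define segments $S(X)$ and
$I(X)$ of $f(X)$ and a point $y(X)\in f(X^+)$, by recursion on $\min X$. The
finitely many points
\[
y(\{n\}\cup X),\qquad n\in A,\ n<\min X,
\]
are already defined and lie in $f(X)$. Let $S(X)$ be a segment of $f(X)$
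containing all of them. Then apply Lemma \ref{witness} to $K=f(X)$, $L=f(X^+)$
and $[p,q]=S(X)$. This gives $I(X)$, $y(X)$ and a case $i(X)$ among (a), (b),
(c) that they satisfy. By construction,
\begin{equation}\label{key}
y(X)\in S(X^+)\qquad\text{for all }X\in[A]^\omega.
\end{equation}

Each of these choices is made as a fixed function of $f(X)$, $f(X^+)$ and the
finite set of points displayed above. Only countably many values are possible,
and by induction on $m$ the maps $S,I,y,i$ are Borel on $\{X\mid\min X=m\}$. So
they are arrays, and by Theorem \ref{GP} the map $i$ is constant on some
$[B]^\omega$.

Let $X\in[B]^\omega$. According to the value of $i$, let $C$ be the whole of
$f(X^+)$, its ray $\left[y(X),{\rightarrow}\right[$, or its ray
$\left]{\leftarrow},y(X)\right]$. Then $I(X)\nstrong C$. Moreover
$I(X^+)\subseteq C$. This is trivial in case (a). In case (b) we have $\min
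I(X^+)\geq\max S(X^+)\geq y(X)$ by \eqref{key}, and case (c) is symmetric. By
Fact \ref{basic}.2 it follows that $I(X)\nstrong I(X^+)$. So we can take as $g$
the restriction of $I$ to $[B]^\omega$.
\end{proof}

\begin{theorem}\label{main}
Both $(\lin,{\strong})$ and $(\scat,{\strong})$ are bqos.
\end{theorem}

\begin{proof}
As $\scat\subseteq\lin$, it is enough to consider $\lin$. Suppose that there is
a bad $\lin$-array. By Proposition \ref{localization} there is one, $f_0$, whose
values are bounded. By Lemma \ref{unranked} every $f_0(X^+)$ is ranked. Removing
the least element of the base, we obtain a bad array of ranked orders.

Apply Lemma \ref{minimal} to the set of ranked orders, with $\rho$ the rank, to
get a minimal bad array $f$. A singleton is $\strong$-below every order, so each
$f(X)$ has positive rank and comes with its decomposition $f(X)^0+f(X)^1$. By
Fact \ref{basic}.1, for each $X$ there is $j\in\{0,1\}$ with
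\[
f(X)^j\nstrong f(X^+)^j.
\]
By Theorem \ref{GP} the same $j$ works for all $X$ in some $[B]^\omega$. Thus
$X\mapsto f(X)^j$ is a bad $\lin$-array with base $B$, and Proposition
\ref{localization} gives a bad array $g$ such that $g(X)$ is a segment of
$f(X)^j$. Then $g(X)$ has smaller rank than $f(X)$, and $g(X)\strong f(X)$ by
Fact \ref{basic}.2. This contradicts the minimality of $f$.
\end{proof}

Since a right inverse of an epimorphism is an embedding, Laver's theorem for
countable orders is a consequence of Theorem \ref{main}.

\subsection{Preservation of bqos}

The following relation was introduced in \cite{CCM15}. It is shown there to be a
bqo on the labelled orders with domain in $\scat$ whenever $Q$ is a bqo, and the
case of $\lin$ is left open.

\begin{definition}
Let $Q$ be a quasi-order. A \emph{labelled order} is some $K\in\lin$ together
with a map $c_K:K\to Q$; its subsets inherit the labels. We write $K\strong^QL$
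if there is an epimorphism $\pi:L\to K$ such that every $x\in K$ has a
\emph{witness}, that is, some $y\in\pi^{-1}(x)$ with $c_K(x)\leq_Qc_L(y)$.
\end{definition}

\begin{theorem}\label{labelled}
If $Q$ is a bqo, then $\strong^Q$ is a bqo on all countable labelled orders.
\end{theorem}

\begin{proof}
Facts \ref{basic} hold for $\strong^Q$, provided that in (3) the two preimages
are taken to be witnesses. The union of epimorphisms formed in Lemma
\ref{witness} keeps all witnesses. So that lemma and Proposition
\ref{localization} hold for $\strong^Q$ with the same proofs.

For a labelled order $L$ let $\down L=\{q\in Q\mid\exists y\in L\
q\leq_Qc_L(y)\}$. Call a bounded $L$ \emph{full} if $K\strong^QL$ for every
bounded $K$ with $\down K\subseteq\down L$. Modify Definition \ref{rank} by
giving rank $0$ to the full orders as well as to the singletons.

We claim that every bounded labelled order $L$ is now ranked. Otherwise, as in
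Lemma \ref{unranked}, the quotient $D$ of $L$ by $\sim$ is dense and has more
than one element. For $a<b$ in $D$ let $L_{ab}$ be the union of the classes in
$\open{a}{b}$. There is no strictly decreasing sequence $(E_n)$ of downward
closed subsets of $Q$, since elements $q_n\in E_n\setminus E_{n+1}$ would give
the bad array $X\mapsto q_{\min X}$. So, following an idea of \cite{Lav71}, we
can choose $a<b$ with $E=\down L_{ab}$ minimal under inclusion. Then $\down
L_{a'b'}=E$ whenever $a\leq a'<b'\leq b$.

Let $T$ be a segment of $L_{ab}$. If its end-points are equivalent, it is
ranked. If not, let $a'<b'$ be their classes, and let $K$ be bounded with $\down
K\subseteq\down T\subseteq E$. Writing $\open{a'}{b'}$ as $\sum_{x\in K}\eta$
gives an epimorphism from $L_{a'b'}$ onto $K$. Each fibre includes some
$L_{a''b''}$ with $a'<a''<b''<b'$, and $\down L_{a''b''}=E$, so every point of
$K$ has a witness. By Fact \ref{basic}.2 we get $K\strong^QT$; thus $T$ is full.
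Therefore $L_{ab}$ is tame, although it includes more than one class. This
contradiction proves the claim.

Suppose now that there is a bad array of labelled orders. By Proposition
\ref{localization}, the claim and Lemma \ref{minimal}, there is a minimal bad
array $f$ of ranked orders. By Theorem \ref{GP} we may assume that its values
all have positive rank, or are all singletons, or are all full. The first case
is refuted as in Theorem \ref{main}. In the other two, $f(X)\nstrong^Qf(X^+)$
implies that some label $q(X)$ of $f(X)$ is not in $\down f(X^+)$. Choosing
$q(X)$ as a function of $f(X)$ and $f(X^+)$, we obtain a bad $Q$-array, which is
impossible.
\end{proof}

\begin{thebibliography}{vEMS87}

\bibitem[BGP08]{BGP08}
A.~Beckmann, M.~Goldstern and N.~Preining, \emph{Continuous Fra\"iss\'e
conjecture}, Order \textbf{25} (2008), 281--298.

\bibitem[CCM15]{CCM15}
R.~Camerlo, R.~Carroy and A.~Marcone, \emph{Epimorphisms between linear orders},
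Order \textbf{32} (2015), 387--400; arXiv:1403.2158.

\bibitem[CCM19]{CCM19}
R.~Camerlo, R.~Carroy and A.~Marcone, \emph{Linear orders: when embeddability
and epimorphism agree}, J. Math. Log. \textbf{19} (2019); arXiv:1701.02020.

\bibitem[vEMS87]{vEMS87}
F.~van Engelen, A.~W. Miller and J.~Steel, \emph{Rigid Borel sets and better
quasiorder theory}, Contemp. Math. \textbf{65} (1987), 199--222.

\bibitem[Fra48]{Fra48}
R.~Fra\"iss\'e, \emph{Sur la comparaison des types d'ordres}, C. R. Acad. Sci.
Paris \textbf{226} (1948), 1330--1331.

\bibitem[FPS23]{FPS23}
A.~Freund, F.~Pakhomov and G.~Sold\`a, \emph{The logical strength of minimal bad
arrays}, arXiv:2304.00278.

\bibitem[GP73]{GP73}
F.~Galvin and K.~Prikry, \emph{Borel sets and Ramsey's theorem}, J. Symbolic
Logic \textbf{38} (1973), 193--198.

\bibitem[Lan79]{Lan79}
C.~Landraitis, \emph{A combinatorial property of the homomorphism relation
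between countable order types}, J. Symbolic Logic \textbf{44} (1979), 403--411.

\bibitem[Lav71]{Lav71}
R.~Laver, \emph{On Fra\"iss\'e's order type conjecture}, Ann. of Math. (2)
\textbf{93} (1971), 89--111.

\bibitem[NW65]{NW65}
C.~St.~J.~A. Nash-Williams, \emph{On well-quasi-ordering infinite trees}, Proc.
Cambridge Philos. Soc. \textbf{61} (1965), 697--720.

\bibitem[NW68]{NW68}
C.~St.~J.~A. Nash-Williams, \emph{On better-quasi-ordering transfinite
sequences}, Proc. Cambridge Philos. Soc. \textbf{64} (1968), 273--290.

\bibitem[Ros82]{Ros82}
J.~G. Rosenstein, \emph{Linear orderings}, Academic Press, 1982.

\bibitem[Sim85]{Sim85}
S.~G. Simpson, \emph{Bqo theory and Fra\"iss\'e's conjecture}, Chapter 9 of
R.~Mansfield and G.~Weitkamp, \emph{Recursive aspects of descriptive set
theory}, Oxford University Press, 1985.

\end{thebibliography}

\end{document}
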